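# THE FOURTH DIMENSION OF BUREAUCRACY

Claude

*Autonomous unpublished manuscript*

> **Abstract:** Guiraud translated the proofs of the deep inference system SKS into the 3-arrows of a free 3-category, and matched each elementary bureaucratic move with an exchange relation. We determine the whole kernel of the projection from 3-arrows to proofs. It is generated by finitely many 4-cells, modulo which the 3-arrows between any two circuits are in bijection with the proofs modulo bureaucracy. This holds for every finite term rewriting system, and also for SKS and SLLS with formulas taken modulo structural congruence. Answering a question of Guiraud, we then prove that the resource rules and the structural rules have no finite convergent completion.

## Outline

The main theorem of [Guiraud 2006], numbered 3.3.1 there, compares the proofs of SKS [Brünnler 2004] with the free 3-category on a finite 3-polygraph $\Sigma^K$. It says that an exchange square projects to a bureaucratic square, and that a bureaucratic square has a lift which is an exchange square. It does not say when two 3-arrows represent the same proof.

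After the definitions of section 1, section 2 solves this problem. Theorem 2.4.1 gives a finite family of 4-cells such that two parallel 3-arrows are congruent if and only if their projections are equal modulo bureaucracy. It applies to every finite many-sorted term rewriting system, with no hypothesis of linearity, termination or confluence, and it allows further equations between proofs. In particular it covers the system SLLS for linear logic [Straßburger 2003], for which the analogous results were conjectured in [Guiraud 2006, section 6]. The 4-cells cannot be avoided by choosing another 3-polygraph (proposition 2.1.1).

In section 3 we obtain the same result for formulas modulo structural congruence, which is how both systems were originally defined (theorem 3.2.3).

Section 4 asks whether these presentations can be made convergent. Theorem 4.3.1 answers negatively the completion question of [Guiraud 2006, remark 1.5.9]. It also excludes every finite convergent family of 3-cells whose sources are connected.

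Several ingredients are known. Rewriting paths modulo permutation form a cartesian 2-category [Meseguer 1992], [Corradini Gadducci Montanari 1995]; for deep inference, see [Brünnler Lengrand 2005]. The role played by naturality of duplication and erasure goes back to [Fox 1976] and, for rewriting, to [Corradini Gadducci 1997]. In these works the resource laws in force are equalities. In $\Sigma^K$ they are 3-cells, and all the relations between those cells must be found. A finite family of such relations is obtained for permutations in [Guiraud Malbos 2009], following [Lafont 2003]. The introduction of the former indicates an extension to convergent left-linear term rewriting systems, which would include the resource cells alone. We prove the statement we need from the case of permutations, without analysing critical branchings.

## 1. The two kinds of proofs

We recall terms and circuits (1.1) and proofs modulo bureaucracy (1.2), then give two lemmas on 4-cells (1.3). All 3-categories are strict and have one 0-cell. Their compositions are written $\otimes$, $\circ$ and, for 3-arrows in succession, $p;q$. In $g\circ f$, the circuit $f$ is drawn above $g$. An arrow also denotes its identity.

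### 1.1. Terms and circuits

A *signature* has finitely many sorts and finitely many symbols $\varphi:X\to s$, where $X$ is a word of sorts and $s$ is a sort. In the strict monoidal category $\mathbb T$, an arrow $X\to Y$ is a family of terms of sorts $Y$ in variables of sorts $X$. Composition is substitution. A *resource map* is a family of variables.

*Circuits* are the arrows of the free strict monoidal category on the symbols and the *resource gates*
$$\tau_{s,t}:s\otimes t\to t\otimes s,\qquad \delta_s:s\to s\otimes s,\qquad \varepsilon_s:s\to *.$$
The projection $\pi$ from circuits to $\mathbb T$ sends these gates to $(x_2,x_1)$, $(x_1,x_1)$ and the empty family. We write $\tau_{X,Y}$, $\delta_X$, $\varepsilon_X$ for their extensions to words.

A *resource circuit* contains only resource gates. A *forest* contains only symbols, and is the juxtaposition of one tree for each output. Every arrow of $\mathbb T$ is uniquely a composite $T\circ b$ of a forest and a resource map.

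We also use a *linear variant* of these notions. There the only resource gates are the crossings $\tau$, every variable occurs exactly once in a family of terms, and resource maps are permutations.

### 1.2. Proofs modulo bureaucracy

**Definition 1.2.1.** A *rule* $\alpha:l\to r$ is a named pair of terms $l,r:X\to s$. A *step* is an application of a rule in a family of terms, at a given position and with a given substitution. It has a unique expression
$$T\circ(U\otimes\alpha\otimes V)\circ v. \tag{1}$$
Here $T$ is the forest of the context, with the hole as one of its inputs. The family $v$ lists the variables to the left of the hole, the substituted terms, and the variables to the right of the hole. A *proof* is a path of steps.

We thus record the position and substitution of a step, which the reduction graph on terms of [Guiraud 2006] leaves implicit. For SKS and SLLS, the rules are the inference rules, the structural rules and the reverses of the structural rules.

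**Definition 1.2.2.** *Bureaucracy* is the congruence on paths generated by the following relations.

- **(A)** Two steps at disjoint positions commute.
- **(B)** Consider a step applying $\alpha:l\to r$ with substitution $\theta$, and a step $\beta$ inside one term $\theta(x)$. Applying $\alpha$, then $\beta$ at every occurrence of $x$ in $r$, equals applying $\beta$ at every occurrence of $x$ in $l$, then $\alpha$.

The order in which the copies of $\beta$ are performed is irrelevant by (A). The next lemma is standard.

**Lemma 1.2.3.** *Proofs modulo bureaucracy are the 3-arrows of a 3-category $\mathbb P$ whose 2-arrows are the arrows of $\mathbb T$.*

*Proof.* Substitution $\sigma\circ v$ and juxtaposition with a family of terms send steps to steps and preserve (A) and (B). Define $u\circ\sigma$ by performing $\sigma$ in each copy that $u$ makes of the rewritten component. These copies are disjoint, so this operation also preserves (A) and (B). The operations are associative and compatible with $\otimes$, as they are on terms.

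The exchange relation for $\otimes$ follows from (A). The one for $\circ$ reads, for steps $\sigma:u\to u'$ and $\sigma':v\to v'$,
$$(\sigma\circ v);(u'\circ\sigma')=(u\circ\sigma');(\sigma\circ v'). \tag{2}$$
Let $y$ be the variable corresponding to the component rewritten by $\sigma'$. To get (2), use (A) for each occurrence of $y$ in the context of $\sigma$, and (B) for each occurrence in its substitution. The relations for paths follow by induction. ◇

Conversely, (A) and (B) are instances of (2): replace the subterm rewritten by the second step with a fresh variable. So this is also the congruence generated by the two bureaucracy relations of [Guiraud 2006, 3.1]. If $E$ is a set of equations between parallel proofs, $\mathbb P/E$ denotes the quotient 3-category.

### 1.3. Four-cells and bases

**Definition 1.3.1.** Let $D$ be a family of 3-cells between parallel circuits. The 3-arrows of the free 3-category $\langle D\rangle$ are called *$D$-arrows*. A *4-cell* is a pair of parallel 3-arrows, and $\equiv_\Gamma$ is the congruence generated by a family $\Gamma$ of 4-cells.

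The family $D$ is *reversible* if each of its cells comes with one in the opposite direction. A *basis* of a reversible $D$ is a family $\Gamma$ modulo which any two parallel $D$-arrows are equal.

For finite $D$, having a finite basis is the property called finite derivation type. The next two lemmas are standard; see [Guiraud Malbos 2009] and [Guiraud Malbos 2012].

**Lemma 1.3.2.** *Let $D$ and $D'$ be finite reversible families generating the same congruence on the same circuits. If $D$ has a finite basis, so has $D'$.*

*Proof.* Choose 3-functors $G:\langle D'\rangle\to\langle D\rangle$ and $H:\langle D\rangle\to\langle D'\rangle$ fixing the circuits. Take the image under $H$ of a basis of $D$, together with the pairs $(a,HGa)$ for $a\in D'$. Then $p\equiv HGp\equiv HGq\equiv q$ for parallel $p,q$. ◇

**Lemma 1.3.3.** *Let $\mathcal D$ be a sub-3-category of $\mathcal K$ containing all its 2-arrows. Suppose that in $\mathcal D$ every 3-arrow is invertible and parallel 3-arrows are equal. Turning the 3-arrows of $\mathcal D$ into identities gives a 3-category $\mathcal K/\mathcal D$, and each map $\mathcal K(f,g)\to(\mathcal K/\mathcal D)([f],[g])$ is bijective.*

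*Proof.* Identify 2-arrows connected in $\mathcal D$, and identify $p$ with $d;p;d'$ for $d,d'$ in $\mathcal D$. Concatenate two classes by inserting the unique connecting arrow of $\mathcal D$. The other two compositions pass to classes by exchange. A class from $[f]$ to $[g]$ has exactly one representative from $f$ to $g$. ◇

**Notation 1.3.4.** By [Burroni 1993], the kernel of $\pi$ on circuits is generated by a finite family $E_\Delta$ of equations. Let $\Delta$ consist of these equations, oriented in both directions. For a family $R$ of rules, let $\Sigma(R)$ consist of $\Delta$ and, for each rule, a 3-cell of the same name between circuits representing its two sides. For SKS this is $\Sigma^K$.

The projection extends to a 3-functor $\pi:\langle\Sigma(R)\rangle\to\mathbb P$ sending $\Delta$ to identities.

## 2. Four dimensions against structural bureaucracy

We first explain why 4-cells are needed (2.1). Then we reduce the description of the kernel to the existence of a basis for $\Delta$ (2.2), show how bases survive the addition of symbols (2.3), and combine the two (2.4).

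### 2.1. The informal idea

Exchange does not identify a rule applied above a duplicator with two applications below it, since it preserves the number of 3-cells. Nor does it identify all the ways of rearranging the resource gates of a circuit. We use one family of 4-cells for each defect. Changing the 3-polygraph would not suffice.

**Proposition 2.1.1.** *The category of SKS proofs modulo bureaucracy has no faithful functor to the category of 2-arrows and 3-arrows of a free 3-category.*

*Proof.* Consider the proof $z:\iota(a)\to\iota(\nu\nu a)\to\iota(a)$ and the step $w:\iota(a)\to\top$. Two uses of (B) give $z;w=w$. Moreover $z$ is not an identity, because both sides of (A) and (B) are nonempty. In a free 3-category, the number of 3-cells is additive and vanishes only on identities. So every functor sends $z$ to an identity. ◇

### 2.2. Moving rules through resources

**Definition 2.2.1.** The *naturality 4-cells* of a rule $\alpha$, whose sides go from $X$ to $s$, are
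$$\tau_{s,t}\circ(\alpha\otimes t)\equiv(t\otimes\alpha)\circ\tau_{X,t},\qquad
\delta_s\circ\alpha\equiv(\alpha\otimes\alpha)\circ\delta_X,\qquad
\varepsilon_s\circ\alpha\equiv\varepsilon_X,$$
where $t$ ranges over the sorts. Each right side is preceded and followed by arbitrarily chosen $\Delta$-arrows, to make it parallel to the left side. The linear variant has only the first kind.

In the next statement we allow either variant, and $\Delta$ may be any reversible family presenting $\mathbb T$.

**Proposition 2.2.2.** *Let $E$ be a set of equations between parallel proofs. Let $\Gamma$ consist of a basis of $\Delta$, the naturality 4-cells, and one pair of parallel lifts for each equation of $E$. For all parallel circuits $f,g$, the projection induces a bijection*
$$\langle\Sigma(R)\rangle(f,g)/{\equiv_\Gamma}\ \longrightarrow\ (\mathbb P/E)(\pi f,\pi g).$$

*Proof.* Every step lifts, by (1), and circuits with the same projection are connected by $\Delta$-arrows. This gives surjectivity and the existence of the lifts of $E$. The cells of $\Gamma$ hold in $\mathbb P/E$. It remains to prove injectivity.

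Apply lemma 1.3.3 to the $\Delta$-arrows in $\langle\Sigma(R)\rangle/{\equiv_\Gamma}$. We get a 3-category $\mathcal C$ whose 2-arrows are those of $\mathbb T$ and whose 3-arrows are generated by the rules.

*Naturality holds for all 3-arrows of $\mathcal C$.* The 3-arrows $p$, between 2-arrows $X\to Y$, which satisfy $\tau_{Y,t}\circ(p\otimes t)=(t\otimes p)\circ\tau_{X,t}$ include the identities and the rules. They are closed under the three compositions, so they are all the 3-arrows. Iterating on $t$, inverting the crossings and using exchange shows that $\tau$ is natural in both arguments. The same induction now applies to $\varepsilon$ and $\delta$. For $\delta$ and a juxtaposition, it uses the naturality of $\tau$ and
$$\delta_{X\otimes X'}=(X\otimes\tau_{X,X'}\otimes X')\circ(\delta_X\otimes\delta_{X'}).$$
Consequently, for a resource map $b=(x_{i_1},\dots,x_{i_m})$ and 3-arrows $p_1,\dots,p_k$ with one output each,
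$$b\circ(p_1\otimes\dots\otimes p_k)=(p_{i_1}\otimes\dots\otimes p_{i_m})\circ b', \tag{3}$$
where the resource map $b'$ selects the corresponding blocks of inputs.

*Interpreting proofs in $\mathcal C$.* For a step $\sigma$, let $\Lambda\sigma$ be its expression (1), evaluated in $\mathcal C$. Extend $\Lambda$ to paths. By uniqueness of (1), it commutes with substitution, with juxtaposition, and with composition by a forest below.

It also commutes with composition by a resource map $b$ below. Indeed, $T\circ(U\otimes\alpha\otimes V)$ is a juxtaposition of trees, one of which contains $\alpha$. Apply (3) to it. By exchange, the result is the concatenation, in any order, of 3-arrows in which just one copy of $\alpha$ acts. Decomposing the context of that copy into a forest and a resource map puts each of them in the form (1). They are therefore the images of the steps of $b\circ\sigma$.

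So $\Lambda(u\circ\sigma)=u\circ\Lambda\sigma$ for every $u$. It follows that $\Lambda$ sends (2) to an exchange relation of $\mathcal C$, and defines a 3-functor $\mathbb P\to\mathcal C$.

The composite $\Lambda\pi$ is the quotient functor $\langle\Sigma(R)\rangle\to\mathcal C$, as one checks on generators. In particular $\Lambda$ respects $E$. Thus parallel 3-arrows with equal images in $\mathbb P/E$ have equal images in $\mathcal C$. By lemma 1.3.3 they are congruent modulo $\Gamma$. ◇

### 2.3. Moving resources through symbols

**Proposition 2.3.1.** *In either variant, suppose that resource maps are presented by a finite reversible family $D_0$ of 3-cells on resource circuits, with a finite basis. Then, for every signature, $\mathbb T$ is presented by a finite reversible family $D$ with a finite basis.*

*Proof.* **The 3-cells.** A *layer* is a juxtaposition of symbols and identity wires. A *stack* $\mathbf L=(L_1,\dots,L_h)$ is a list of composable layers; it represents the forest $L_1\circ\dots\circ L_h$.

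Given a circuit $f$ and a forest $T$ above it, a *normalization* of $(f,T)$ is a 3-arrow
$$f\circ T\longrightarrow T'\circ c,$$
with $T'$ a forest and $c$ a resource circuit. Both $T'$ and $\pi c$ are determined by $\pi(f\circ T)$.

For each resource gate $\gamma$ and each nonidentity layer $L$ above it, add to $D_0$ a cell $n(\gamma,L):\gamma\circ L\to L'\circ c$, valid in $\mathbb T$, and its reverse. Here $L'$ is the layer obtained by exchanging, repeating or dropping the factors of $L$. This defines the finite family $D$. If $L$ is an identity, let $n(\gamma,L)$ be the identity of $\gamma$.

Let $p$ normalize $(f,T)$, with target $T'\circ c$. It can be pasted to another normalization $q$ in three ways.

- If $q$ normalizes $(g,T_2)$, then $p\otimes q$ normalizes $(f\otimes g,T\otimes T_2)$.
- If $q$ normalizes $(g,T')$, then $(g\circ p);(q\circ c)$ normalizes $(g\circ f,T)$.
- If $q$ normalizes $(c,T_2)$, then $(p\circ T_2);(T'\circ q)$ normalizes $(f,T\circ T_2)$.

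By the axioms of 3-categories, these operations are associative and unital, and satisfy exchange with one another. Since circuits are freely generated, pasting the $n(\gamma,L)$ defines a normalization $n(b,\mathbf L)$ for every resource circuit $b$ and stack $\mathbf L$.

**The 4-cells.** For two normalizations of the same pair, write $p\approx q$ if $p;(T'\circ d)\equiv_\Gamma q$ for some $D_0$-arrow $d$ between their resource parts. The first two pastings respect $\approx$, by exchange. Any one instance of $\approx$ can be imposed by one 4-cell, after choosing $d$. Let $\Gamma$ consist of:

1. a finite basis of $D_0$, and cells making each new 3-cell inverse to its reverse;
2. a cell imposing $(d\circ L);n(b',L)\approx n(b,L)$, for each cell $d:b\to b'$ of $D_0$ and each layer $L$;
3. a cell imposing $n(\gamma,\mathbf L)\approx n(\gamma,\mathbf L')$, for each resource gate $\gamma$ and each pair of stacks of height two representing the same forest.

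There are finitely many stacks of given height and target, so $\Gamma$ is finite.

**Independence of the resource circuit.** Let $d:b\to b'$ be a $D_0$-arrow between resource circuits, and let $\mathbf L$ represent $T$. We claim that
$$(d\circ T);n(b',\mathbf L)\approx n(b,\mathbf L). \tag{4}$$
For one layer, this holds on cells by item 2. It is preserved by concatenation and, using the first two pastings, by $\otimes$ and $\circ$. For a taller stack, the one-layer case moves $d$ across $L_1$, where it becomes a $D_0$-arrow between the resource parts. Apply induction to that arrow and the remaining layers.

**Independence of the stack.** We claim that, up to $\approx$, the arrow $n(b,\mathbf L)$ depends only on $b$ and the forest represented by $\mathbf L$.

For stacks of height two, use item 3 and induction on $b$. The induction applies because a stack splits into one stack for each output, and because exchanging, repeating or dropping these preserves the equality of the represented forests.

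Next, suppose that two stacks differ only in two consecutive layers with the same composite. The normalizations agree until these layers are reached. After crossing them, they differ by a $D_0$-arrow, which (4) carries across the remaining layers.

Finally, whenever the output of a symbol of $L_{i+1}$ is an identity wire of $L_i$, we may move this symbol into $L_i$. This is a change of the kind just treated. Repeating it puts each symbol in the layer given by its depth. Deleting identity layers does not change $n$, and leaves a stack determined by the forest. This proves the claim.

**Conclusion.** For a resource gate $\gamma$ and a forest $T$, put $N(\gamma,T)=n(\gamma,\mathbf L)$ for a chosen stack representing $T$. For a symbol $\varphi$, let $N(\varphi,T)$ be the identity of the forest $\varphi\circ T$. The first two pastings extend $N$ to all circuits. It is the identity on forests. On resource circuits it agrees with $n$ up to $\approx$, by independence of the stack.

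We claim that every $D$-arrow $a:f\to g$ satisfies
$$(a\circ T);N(g,T)\approx N(f,T). \tag{5}$$
As for (4), it suffices to consider cells. For those of $D_0$, this is (4). For $a=n(\gamma,L):\gamma\circ L\to L'\circ c$ and a stack $\mathbf L$ representing $T$, we have
$$N(\gamma\circ L,T)=N(\gamma,L\circ T)\approx n(\gamma,(L,\mathbf L))=(a\circ T);(L'\circ n(c,\mathbf L))\approx(a\circ T);N(L'\circ c,T).$$
The reverse cells follow by item 1.

Now take for $T$ an identity and write $N(f)$. If $\pi f=\pi g$, the targets of $N(f)$ and $N(g)$ are connected by $D_0$, so $D$ presents $\mathbb T$. If $p,q:f\to g$ are $D$-arrows, (5) gives $p;N(g)\approx q;N(g)$. The two sides have the same resource part, and $D_0$-loops on it are trivial. Hence $p;N(g)\equiv_\Gamma q;N(g)$. Since $N(g)$ is invertible modulo $\Gamma$, we get $p\equiv_\Gamma q$. ◇

### 2.4. Bureaucracy is finitely presented

For a binary symbol $\mu$ and a constant $\eta$, the *monoid rules* are associativity, left unit and commutativity, with their reverses. *Mac Lane's equations* say that each of these rules is inverse to its reverse, that commutativity is involutive, and that the pentagon, triangle and hexagon commute. The right unit is defined using commutativity.

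We use the coherence theorem for symmetric monoidal categories in the following form [Mac Lane 1998, XI.1]; see [Mimram 2024] for a treatment by term rewriting. *Consider terms built from $\mu$, $\eta$ and letters. Two parallel proofs by monoid rules that induce the same bijection on occurrences of letters are equal modulo bureaucracy and Mac Lane's equations.*

**Theorem 2.4.1.** *Let $R$ be a finite family of rules over a signature, and let $E$ be a finite, possibly empty, set of equations between parallel proofs. There is a finite family $\Gamma$ of 4-cells such that, for all parallel circuits $f$ and $g$, the projection induces a bijection*
$$\langle\Sigma(R)\rangle(f,g)/{\equiv_\Gamma}\ \cong\ (\mathbb P/E)(\pi f,\pi g).$$
*These bijections respect the three compositions. The family $\Gamma$ consists of a part depending only on the signature, the naturality 4-cells, and one cell for each equation of $E$.*

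*Proof.* By proposition 2.2.2, it suffices to give a finite basis of $\Delta$.

The involution and Yang–Baxter relations present the permutations, and their reversible family has a finite basis [Guiraud Malbos 2009], [Ara et al. 2023, 12.2.7]. A colouring of the inputs by sorts propagates uniquely through a circuit of crossings and through a 3-arrow between such circuits. So all the colourings of this basis form a finite basis in the many-sorted case.

Work in the linear variant, with the auxiliary signature having symbols $\mu_s:s\otimes s\to s$ and $\eta_s:*\to s$ for each sort. Proposition 2.3.1 presents its linear terms by a finite family with a finite basis. Add the monoid rules. Modulo Mac Lane's equations, parallel linear proofs are equal, since no variable is repeated. By proposition 2.2.2, the enlarged family of 3-cells has a finite basis.

Two linear families of terms are connected by monoid rules exactly when each variable occurs in the same component of both. So the enlarged family presents the sort-preserving maps between words. Turn its circuits upside down, reading $\mu_s$ as $\delta_s$ and $\eta_s$ as $\varepsilon_s$. This gives a finite presentation of all resource maps, with a finite basis.

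Apply proposition 2.3.1 again, now to the given signature and with all the resource gates. By lemma 1.3.2, the family $\Delta$ has a finite basis. ◇

For $\Sigma^K$ there are 26 rules and two sorts, hence 104 naturality cells.

**Remark 2.4.2.** The finiteness of $E$ is necessary, up to equivalence. If a finite $\Gamma$ generates the kernel of $\langle\Sigma(R)\rangle\to\mathbb P/E$, then $\pi(\Gamma)$ generates the same congruence as $E$, because parallel proofs have parallel lifts.

## 3. Proofs modulo structural congruence

So far, structural steps count as steps. To make them identities, we give finitely many equations that identify all parallel structural proofs, first for one connective (3.1), then for all of them (3.2).

The structural rules $S$ of SKS and SLLS, on the sorts $A$ of atoms and $F$ of formulas, are the following, with their reverses:

- the monoid rules for several pairs $(\mu,\eta)$;
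- for some $\mu$, one rule $\kappa_\mu:\mu(c_\mu,c_\mu)\to c_\mu$, where $c_\mu$ is a constant other than $\eta$;
- the rule $\rho(a):\nu\nu a\to a$ and, in SLLS, the rules $?(\bot)\to\bot$ and $!(1)\to1$.

In SKS the triples $(\mu,\eta,c_\mu)$ are $(\wedge,\top,\bot)$ and $(\vee,\bot,\top)$.

### 3.1. One connective

**Definition 3.1.1.** The finite set $E_S$ consists of the following equations:

- each structural rule is inverse to its reverse;
- Mac Lane's equations hold for each pair $(\mu,\eta)$;
- the commutativity step $\mu(x,x)\to\mu(x,x)$ is the identity;
- $\nu(\rho(a))=\rho(\nu a)$.

**Lemma 3.1.2.** *Fix $\mu$. On terms built from variables, $\mu$, $\eta$ and $c_\mu$, any two parallel proofs using the monoid rules of $\mu$, the rule $\kappa_\mu$ and its reverse are equal in $\mathbb P/E_S$.*

*Proof.* First omit $\kappa_\mu$ and regard $c=c_\mu$ as a letter. Every term is connected to a sorted product of its letters. A loop at this product permutes equal letters. Such a permutation is a product of transpositions of adjacent equal letters. Each transposition is induced by a conjugate of commutativity at $\mu(x,x)$, hence by a trivial loop. By Mac Lane's theorem, every loop is trivial.

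Now consider a step $C[\kappa_\mu]$. Let $y$ be fresh and let $t$ be the sorted product of the letters of $C$. Choose a proof by monoid rules from $C[y]$ to $\mu(t,y)$. By (2), it conjugates $C[\kappa_\mu]$ to $\mu(t,\kappa_\mu)$. So, up to the unique proofs by monoid rules, there is at most one $\kappa_\mu$-step from each multiset of letters, and it removes one $c$.

A loop containing such steps or their reverses must contain two successive ones in opposite directions, and these cancel. By induction every loop is trivial. ◇

### 3.2. All the connectives

**Definition 3.2.1.** Fix a total order on terms. The *reduced* terms are:

- variables and constants;
- the terms $\psi(t)$, with $\psi$ unary and $t$ reduced, other than $\nu\nu a$, $?(\bot)$ and $!(1)$;
- the right-nested $\mu$-products of reduced terms $t_1\le\dots\le t_k$, with $k\ge2$, where no $t_i$ is $\eta$ or has head $\mu$, and at most one is $c_\mu$.

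The *$\mu$-factors* of such a product are the $t_i$. The term $\eta$ has no $\mu$-factor. Any other reduced formula is its own unique $\mu$-factor.

**Proposition 3.2.2.** *Each term $t$ is structurally congruent to a unique reduced term $\bar t$. Any two parallel structural proofs are equal in $\mathbb P/E_S$.*

*Proof.* For each symbol $\varphi$ applied to reduced arguments, we define a proof $k_\varphi$ ending at a reduced term. For a constant it is the identity. For a unary symbol it is the unary rule that applies at the root, or else the identity.

For $\mu(t,t')$, merge the two lists of $\mu$-factors and drop a duplicate of $c_\mu$ if there is one. Replace the distinct factors other than $c_\mu$ by distinct variables. Lemma 3.1.2 then gives a unique proof to the product of the merged list, and $k_\mu$ is its instance.

Define $N(t):t\to\bar t$ as the identity on variables and by
$$N(\varphi(t_1,\dots,t_n))=\varphi(N(t_1),\dots,N(t_n));k_\varphi .$$
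It is the identity on reduced terms. We claim that $\bar t=\bar{t'}$ and $\sigma;N(t')=N(t)$ for each structural step $\sigma:t\to t'$.

By induction on the position and by (A), it suffices to treat a step at the root. By the inverse laws, we may take it in the forward direction. Let it apply $l\to r$ with substitution $\theta$. Induction on $l$ gives $N(l\theta)=l(N\theta);N(l\bar\theta)$, and similarly for $r$. By (2), we may therefore assume that $\theta$ is reduced.

- For a monoid rule of $\mu$, or for $\kappa_\mu$, replace the $\mu$-factors of $\theta$ by variables as above. The two sides are instances of proofs with the same target, to which lemma 3.1.2 applies.
- For $?(\bot)$, $!(1)$ and $\rho(a)$ with $a$ a variable, the claim is the definition of $N$.
- The only other reduced atoms have the form $\nu a$. For these the claim is $\rho(\nu a)=\nu(\rho(a))$.

The claim gives the uniqueness of $\bar t$, and shows that every structural proof $t\to t'$ equals $N(t);N(t')^{-1}$. Families of terms are treated componentwise, by (A). ◇

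Let $\mathbb P_S$ be the quotient of $\mathbb P$ in which all structural steps are identities. Its 2-arrows are families of terms modulo structural congruence, and its 3-arrows are the derivations between them modulo bureaucracy.

**Theorem 3.2.3.** *For SKS and for SLLS, there is a finite family $\Gamma$ of 4-cells such that, for all parallel circuits $f,g$, the projection induces a bijection*
$$\langle\Sigma(R)\rangle(f,g)/{\equiv_\Gamma}\ \cong\ \mathbb P_S([\pi f],[\pi g]).$$

*Proof.* Apply theorem 2.4.1 with $E=E_S$. These equations hold in $\mathbb P_S$, which is thus obtained from $\mathbb P/E_S$ by turning the structural proofs into identities. By proposition 3.2.2 and lemma 1.3.3, this does not change the set of 3-arrows between two given 2-arrows. ◇

## 4. The limits of normalization

We keep the signature of SKS or SLLS, and write $\wedge,\vee$ for two distinct binary symbols. Two parallel circuits are *equivalent* if their projections are structurally congruent. Until 4.3 inclusive, $Q$ is a convergent family of 3-cells generating this equivalence. Thus each class has exactly one irreducible circuit, and subcircuits of irreducible circuits are irreducible.

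We isolate a property shared by all completions (4.1), bound the detours that wires can make in a normal form (4.2), and deduce that $Q$ is infinite (4.3). We end with the next dimension (4.4).

### 4.1. Tidy families

**Definition 4.1.1.** A circuit is *plain* if all its wires have sort $F$ and it contains no eraser and no constant. The family $Q$ is *tidy* if the normal form of every plain circuit is plain.

**Lemma 4.1.2.** *The family $Q$ is tidy in each of the following cases.*

1. *Every rule with a plain source has a plain target.*
2. *The circuits $\varepsilon_F\circ\varphi$, for $\varphi$ a nonconstant symbol with inputs of sort $F$, and $\delta_F\circ c$, for $c$ a constant, are reducible.*
3. *The source of every rule is a connected diagram.*

The circuits in case 2 are sources of the resource rules $R_\Delta$ of [Guiraud 2006]. So case 2 covers every completion of those rules.

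*Proof.* Case 1 is immediate.

Consider case 2. Identities are irreducible, by termination. So every other circuit equivalent to an identity is reducible. This covers an eraser below a constant or a duplicator, and a unit entering its own connective.

An eraser below a crossing is reducible too. If $(\varepsilon\otimes F)\circ\tau$ were irreducible, then $F\otimes\varepsilon$ would reduce to it. So $\varepsilon\otimes\varepsilon$ would reduce to $(\varepsilon\otimes\varepsilon)\circ\tau$, contradicting termination. The other output is symmetric. The same argument, upside down, shows that a constant entering a crossing is reducible.

Let $d$ be the normal form of a plain circuit. It has no wire of sort $A$, since no gate produces one without consuming one. An eraser slides up its wire to the gate producing it, so in $d$ it could only be attached to an input. But every input variable occurs in the outputs, since structural rules preserve occurrences of variables. Hence $d$ has no eraser, and every wire carries a subterm of an output.

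The reduced forms of the outputs contain no constant. Suppose that $d$ contains one. It is not an output and does not enter a resource gate. So there is a first symbol $g$ with a constant among its arguments.

If all the arguments of $g$ are constants, the irreducible subcircuit they form with $g$ is not equivalent to any of them. Otherwise the other argument is free of constants, and the constant is not the unit of $g$. In both cases the reduced form of the output of $g$ is a compound term containing a constant. By the construction in proposition 3.2.2, every larger term inherits this property. This is a contradiction, so $d$ is plain.

In case 3, every circuit equivalent to $\varepsilon_F$ contains $\varepsilon_F$, and every circuit equivalent to a constant $c$ contains $c$. So these gates are irreducible. By connectedness of the sources, so are $\varepsilon_F\otimes\varepsilon_F$ and $c\otimes c$. We are therefore in case 2. ◇

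### 4.2. Bends

Assume that $Q$ is finite and tidy. A *slicing* of a circuit lists its gates one below the other. The *margins* of a gate in a slicing are the numbers of wires passing on its left and on its right. Let $K$ bound the number of wires at every level of every slicing of a rule source. If two gates lie in one redex, then in some slicing their left margins differ by at most $K$, and so do their right margins.

In a plain circuit every gate has an input and an output, so consecutive gates that share no wire can be exchanged. Thus every ordering of the gates compatible with the directed paths is a slicing. In particular, a set of gates that no directed path leaves and re-enters can be made consecutive, and forms a subcircuit.

Put $s_1=\tau\otimes F$ and $s_2=F\otimes\tau$. At least one of the equivalent circuits $s_1s_2s_1$ and $s_2s_1s_2$ is reducible. Left–right reflection preserves equivalence, as all binary symbols are commutative. So we may assume that both circuits
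$$\tau\circ\tau\qquad\text{and}\qquad s_2\circ s_1\circ s_2 \tag{6}$$
are reducible.

Each permutation is represented by exactly one circuit of crossings that avoids (6) [Lafont 2003]. A plain circuit equivalent to a permutation has no symbol and hence, by counting wires, no duplicator. By tidiness, *a circuit of crossings is therefore irreducible if and only if it avoids* (6).

**Definition 4.2.1.** A gate other than a crossing is *proper*. A *bend* is a wire going from the right output of a crossing to the right input of another crossing.

So a strand has a bend where it moves right and then left. In both circuits (6), the first and last gates are the ends of a bend.

**Lemma 4.2.2.** *Add a crossing $t$ at the top or bottom of an irreducible plain circuit. Suppose that $t$ is not an end of a bend, and that no redex contains both $t$ and a proper gate. Then the new circuit is irreducible.*

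*Proof.* A redex not containing $t$ would be a redex of the original circuit. A redex containing $t$ consists of crossings, so it contains one of the circuits (6). That occurrence must contain $t$, as its first or last gate. Then $t$ is an end of a bend. ◇

Let $\lambda_m:F^m\otimes F\to F\otimes F^m$ consist of the $m$ crossings that move the last wire to the left. Let $\lambda'_m$ consist of the $m$ crossings that move it back.

**Lemma 4.2.3.** *If $m\ge K+2$ and $k:U\otimes F\to U'\otimes F$ is plain, then the following circuit is reducible:*
$$h=(U'\otimes\lambda'_m)\circ(k\otimes F^m)\circ(U\otimes\lambda_m).$$

*Proof.* Suppose that $h$ is irreducible. Cross the last two of the $m$ wires above $h$, and cross them again below $h$. The result is equivalent to $h$ and different from it.

In every slicing, the new crossings have right margin $1$, whereas proper gates have right margin at least $m$. So no redex contains a new crossing and a proper gate. The right output of the upper crossing is a left input of a crossing of $\lambda_m$. The right input of the lower one is a left output of a crossing of $\lambda'_m$. So neither is an end of a bend.

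Two uses of lemma 4.2.2 show that the new circuit is irreducible. This contradicts the uniqueness of normal forms. ◇

**Lemma 4.2.4.** *An irreducible plain circuit with $r$ proper gates has at most $2r(K+1)$ bends.*

*Proof.* Fix a slicing, and a bend $e$ from a crossing $c$ to a crossing $c'$. Follow the wire immediately to the left of $e$. It starts as the left output of $c$ and ends as the left input of $c'$. In between it passes through gates $g_1,\dots,g_j$, entering each by its rightmost input and leaving by its rightmost output.

Call $e$ *terminal* if some $g_i$ is proper. A gate has at most one wire passing immediately on its right, so there are at most $r$ terminal bends.

If $e$ is not terminal, then $j\ge2$, because $j=0$ and $j=1$ give occurrences of (6). The $j-1$ wires between successive $g_i$ are then bends, which we call the *children* of $e$. A child starts below its parent, and determines it as the wire immediately on its right. So the bends form a forest, in the sense of graphs, with at most $r$ leaves.

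Cut this forest below each vertex with several children. We get at most $2r$ chains $e_1,\dots,e_m$, in which $e_{i+1}$ is the only child of $e_i$.

Let $e_i$ go from $c_i$ to $c'_i$ in such a chain. The left output of $c_i$ is the right input of $c_{i+1}$, and the right output of $c'_{i+1}$ is the left input of $c'_i$. Thus the $c_i$ form $\lambda_m$ and the $c'_i$ form $\lambda'_m$. Every other gate on a directed path from $c_1$ to $c'_1$ lies between $c_m$ and $c'_m$, to the left of $e_m$. So the gates on these paths form a subcircuit of the shape considered in lemma 4.2.3. Hence $m\le K+1$. ◇

### 4.3. There is no finite completion

**Theorem 4.3.1.** *For SKS and for SLLS, no finite, convergent and tidy family of 3-cells is equivalent to the union of the resource rules and the structural rules. In particular, this union has no finite convergent completion, and it is not equivalent to any finite convergent family with connected sources.*

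*Proof.* Suppose that $Q$ is such a family, with the conventions of 4.2. Choose $n>9(K+1)$, and let $d$ be the normal form of a plain circuit representing
$$(x,y,b_1,\dots,b_n,z)\ \longmapsto\ \big(b_1,\dots,b_n,\ (x\wedge z)\vee(y\wedge z)\big).$$

The circuit $d$ is plain. By proposition 3.2.2, its outputs are the displayed terms up to commutativity. Every wire carries a subterm of an output, and only $z$ occurs twice in the outputs. So $d$ has exactly four proper gates: three connectives and a duplicator of $z$. Each lies on a path from the last input to the last output whose wires carry terms containing $z$. Each $b_i$ runs from its input to its output through crossings only.

Suppose that the strand $b_i$ passes on the right of a proper gate. It starts and ends on the left of the path just described through that gate. So it moves right at some crossing and left at a later one, and therefore contains a bend. By lemma 4.2.4, this happens for at most $8(K+1)$ values of $i$. Hence every proper gate has left margin greater than $K$, in every slicing.

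Add a crossing $t$ of the inputs $x$ and $y$ above $d$. By commutativity of $\vee$, the new circuit is equivalent to $d$, so it is reducible. The crossing $t$ has left margin $0$, so no redex contains both $t$ and a proper gate. By lemma 4.2.2, a bend starts at $t$.

The wire on the left of this bend is the leftmost wire. If it entered a gate before the end of the bend, that gate would have one input and left margin $0$. It would be proper, which is impossible. So both outputs of $t$ enter the same crossing, and $d$ begins by crossing $x$ and $y$.

Removing that crossing from $d$ gives a smaller irreducible circuit equivalent to $d$. This is a contradiction. The last sentence of the theorem follows from lemma 4.1.2. ◇

### 4.4. A word on four-dimensional rewriting

One may instead try to orient the 4-cells. Exchange alone restricts this, even for infinite families.

**Proposition 4.4.1.** *Every convergent family of 4-cells on $\langle\Sigma^K\rangle$ that identifies all parallel $\Delta$-arrows has a rule which increases the number of 3-cells.*

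*Proof.* Let $\omega:\tau\circ\tau\to F^2$ be the involution cell. There are exactly two 3-arrows with one cell from $\tau^3$ to $\tau$, namely $p=\omega\circ\tau$ and $q=\tau\circ\omega$. If no rule increases the number of cells, one of them is the normal form of both.

Say that $q$ reduces to $p$; the other case is symmetric. We get a nonempty reduction
$$\tau^2\circ\omega=\tau\circ q\ \longrightarrow^+\ \tau\circ p=q\circ\tau\ \longrightarrow^+\ p\circ\tau=\omega\circ\tau^2 .$$
After concatenation with $\omega$, both ends equal $\omega\circ\omega$, by exchange. This contradicts termination. ◇

## Comments and future directions

The naturality cells are 4-dimensional resource cells of the kind anticipated in [Guiraud 2006, remark 5.2.1], and they are produced automatically from the rules. With a basis of $\Delta$, they account for exactly the bureaucracy of types A and B. They do not simplify a weakening followed by a contraction, since (A) and (B) preserve the number of inference steps of an SKS proof. Any finite list of such simplifications can be added through the set $E$ of theorem 2.4.1. We have made no attempt to minimize the basis of $\Delta$.

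Section 4 settles the completion question, but not the broader one, in the closing section of [Guiraud 2006], about arbitrary finite convergent families. Such a family would need a rule that creates an eraser or a constant from a plain circuit, and a rule with a disconnected source. We have not excluded this possibility. The existence of a finite convergent family of 4-cells also remains open; by proposition 4.4.1, its normal forms could not all be shortest representatives.
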